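\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\title[Joint universality of multiple zeta-functions]{Joint universality of multiple zeta-functions\\ along arbitrary real directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

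\begin{document}

\begin{abstract}
We prove that the Euler--Zagier multiple zeta-function $\zeta_r(s_1+id_1\tau,\ldots,s_r+id_r\tau)$ is universal in $r$ complex variables, with a single real parameter $\tau$ and arbitrary nonzero real $d_j$. The diagonal shift $d_1=\cdots=d_r$ is included. Apart from explicit degenerate points, universality holds on a small polydisc about every point of the region defined by $\sigma_k+\cdots+\sigma_r>(r-k+1)/2$ for all $k$ and $\sigma_1+\cdots+\sigma_r<r$. The last bound is sharp. The approximation is joint for a maximal family of multiple zeta-functions of all depths that are unrelated by the harmonic product. The proof inserts poles into twisted Euler products and then removes them with the help of the recently established zero-free half-plane for $\zeta(s)$.
\end{abstract}

\maketitle

\section{Introduction}

In 1975 Voronin \cite{Voronin} showed that the shifts $\zeta(s+i\tau)$ approximate every non-vanishing analytic function on suitable discs in the strip $D=\{s\in\C:\frac12<\Real s<1\}$. Bagchi \cite{Bagchi} recast this as a statement about the support of a random Euler product. Nakamura \cite{NakamuraShifts} began the study of several shifts moving at different speeds, and Pa\'nkowski \cite{Pankowski} has recently completed it: $\zeta(s+id_1\tau),\ldots,\zeta(s+id_r\tau)$ are jointly universal exactly when the numbers $|d_j|$ are nonzero and distinct.

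That theorem describes $\zeta(s_1),\ldots,\zeta(s_r)$ along a vertical line in $\C^r$. These functions are the members of depth one in the family of Euler--Zagier multiple zeta-functions
\[
\zeta_n(s_1,\ldots,s_n)=\sum_{0<m_1<\cdots<m_n}m_1^{-s_1}\cdots m_n^{-s_n},\qquad \sigma_j=\Real s_j,
\]
which continue meromorphically to $\C^n$ (see \cite{AET,Zhao}). The purpose of this paper is to describe the whole family along such a line.

For $n\ge2$, Nakamura \cite{NakamuraMultiple} obtained universality in one variable, the others being fixed. Nakamura and Pa\'nkowski \cite{NP} studied the zeros of $\zeta_n(s,\ldots,s)$, which is a polynomial in $\zeta(s),\ldots,\zeta(ns)$; see also \cite{Endo}. Universality in several variables was proved by Andersson \cite{Andersson}, in answer to a question of Matsumoto. His main theorem, which has joint and discrete variants, concerns compact subsets of $D^n$ and uses $n$ independent shifts. To our knowledge, no universality theorem in several variables was known for the diagonal shift $\zeta_n(s_1+i\tau,\ldots,s_n+i\tau)$, and none was known outside $D^n$ for shifts of any kind.

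The natural analogue of $D$ is, however, much larger than $D^n$. We put
\[
\Omega_n=\Big\{s\in\C^n:\ \sigma_k+\cdots+\sigma_n>\frac{n-k+1}2\quad(1\le k\le n),\qquad \sigma_1+\cdots+\sigma_n<n\Big\}.
\]
Then $\Omega_1=D$. For $n=2$, the boundary given by the lower bounds was proposed by Ikeda, Matsuoka and Nagata \cite{IMN} as the counterpart of the critical line. In $\Omega_n$ an individual $\sigma_j$ may be larger than $1$ or negative.

There are two main difficulties. Outside $D^n$ one cannot adjust the variables one after another, since $\zeta(s_j)$ is not universal there. Moreover, when the $d_j$ are equal, the same numbers $p^{-i\tau}$ have to serve all the variables. Our remedy is to work temporarily with twisted Euler products $A(w)=\sum\chi(m)m^{-w}$ that have poles in $D$. Such products were studied by Seip \cite{Seip} and by Bochkov and Romanov \cite{BR}. A pole at $z$ adds to the twisted double sum a multiple of
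\[
A(s_1+s_2-z)\Big(\frac1{s_2-z}-\frac1{s_1-z}\Big).
\]
The first factor can be prescribed by the denseness argument in one variable. As $z$ varies, the second factor supplies the dependence on the remaining variable.

The poles must afterwards be removed without destroying this term. Here we use the quasi-Riemann hypothesis, proved in the recent preprint \cite{OpenAI} and stated as Theorem~\ref{thm:qrh} below. Any zero-free half-plane $\Real s>\Theta$ with $\Theta<1$ would serve equally well.

To state the result, fix $d=(d_1,\ldots,d_r)$ and a point $s^*\in\C^r$. A \emph{word} is a nonempty sequence $I=(j_1,\ldots,j_n)$ of distinct elements of $\{1,\ldots,r\}$. Its \emph{tails} are the words $(j_k,\ldots,j_n)$. We write
\[
|I|=n,\qquad s_I=(s_{j_1},\ldots,s_{j_n}),\qquad d_I=(d_{j_1},\ldots,d_{j_n}),\qquad S_I=s_{j_1}+\cdots+s_{j_n},
\]
and a star indicates the value at $s^*$. Let $\W$ be the set of words $I$ such that the last entry of $I$ is the largest one and $s_I^*\in\Omega_{|I|}$. For a compact set $K$, let $\A(K)$ be the space of continuous functions on $K$ that are holomorphic in its interior.

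\begin{theorem}\label{thm:main}
Let $d_1,\ldots,d_r$ be nonzero real numbers, and let $s^*\in\C^r$ satisfy
\begin{gather}
(d_j,s_j^*)\ne(d_k,s_k^*)\quad\text{and}\quad(d_j,s_j^*)\ne(-d_k,\overline{s_k^*})\qquad(j\ne k),\label{eq:H1}\\
S_I^*\notin\R\quad\text{for every word $I$ with }\textstyle\sum_{j\in I}d_j=0.\label{eq:H2}
\end{gather}
Then there is $\rho>0$ with the following property. For $I\in\W$, let $K_I$ be the closed polydisc of radius $\rho$ about $s_I^*$ and let $f_I\in\A(K_I)$, where $f_I$ has no zeros if $|I|=1$. Then for every $\varepsilon>0$,
\[
\liminf_{T\to\infty}\frac1T\meas\Big\{\tau\in[T,2T]:\ \max_{I\in\W}\ \sup_{s_I\in K_I}\big|\zeta_{|I|}(s_I+i\tau d_I)-f_I(s_I)\big|<\varepsilon\Big\}>0.
\]
\end{theorem}

In particular, for $r\ge2$ the shifts $\zeta_r(s_1+i\tau,\ldots,s_r+i\tau)$ approximate all holomorphic functions, with or without zeros, near any point of $\Omega_r$ with distinct coordinates.

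If $s^*\in D^r$, then $\W$ contains $(n-1)!$ words on each set of $n$ indices. Up to reversal and the order of the alphabet, these are the Lyndon words. The harmonic product therefore expresses all other arrangements through them and through functions of smaller depth (see \cite{Hoffman}). For example,
\[
\zeta_2(s_1,s_2)+\zeta_2(s_2,s_1)=\zeta(s_1)\zeta(s_2)-\zeta(s_1+s_2),
\]
where the last term stays bounded under vertical shifts, so the word $(2,1)$ cannot be added to $\W$. For $s^*\in D^r$, condition \eqref{eq:H1} is necessary already in depth one. Condition \eqref{eq:H2} is void when all $d_j$ have the same sign. In general it keeps us away from polar hyperplanes that are invariant under the shift.

The upper bound in the definition of $\Omega_r$ is optimal, even for independent shifts and even where the series for $\zeta_r$ diverges.

\begin{theorem}\label{thm:sharp}
Let $K$ be a closed polydisc of positive radius on which $\sigma_1+\cdots+\sigma_r>r$. There is a polynomial $f$ such that $\sup_{s\in K}|\zeta_r(s+it)-f(s)|\ge1$ for every $t\in\R^r$.
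\end{theorem}

Let us point out two limitations. We do not prove that the lower bounds defining $\Omega_r$ are optimal. Also, Theorem~\ref{thm:main} is local, whereas the theorems of \cite{Andersson,Pankowski} allow large compact sets. Local universality is enough for the usual applications.

\begin{corollary}\label{cor}
Let $r\ge2$, let all $d_j$ be nonzero, and let $s^*\in\Omega_r$ satisfy \eqref{eq:H1} and \eqref{eq:H2}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $k$, the vectors $(\partial^\alpha\zeta_r(s^*+i\tau d))_{|\alpha|\le k}$, $\tau>0$, are dense in $\C^{\binom{r+k}k}$. Hence no nonzero continuous function of finitely many partial derivatives of $\zeta_r$ vanishes identically on this line.
\item For all $a\in\C$ and $\eta>0$, the equation $\zeta_r(s^*+ud)=a$ has $\gg T$ solutions $u$ with $|\Real u|<\eta$ and $0<\Imag u<T$, as $T\to\infty$.
\end{enumerate}
\end{corollary}

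\begin{proof}
Apply Theorem~\ref{thm:main} to the word $I=(1,\ldots,r)$. For (i), let $f_I$ be a polynomial with the required derivatives at $s^*$ and use Cauchy's estimates. For (ii), take $f_I=a+s_1-s_1^*$. By Rouch\'e's theorem there is a solution with $|u-i\tau|<\eta$ for all $\tau$ in a set of positive lower density.
\end{proof}

\section{Iterated sums and their regularization}\label{sec:sums}

In Sections \ref{sec:sums}--\ref{sec:proof} we keep the assumptions of Theorem~\ref{thm:main}. The \emph{mean} of a word is $\mu(I)=\Real S_I^*/|I|$. Thus $s_I^*\in\Omega_{|I|}$ means that $\mu(I)<1$ and that all tails of $I$ have mean larger than $\frac12$. Fix $0<c\le\frac18$ such that any two different numbers among $\frac12$, $1$ and the means of all words differ by at least $4c$. We use two positive parameters
\[
\gamma\le\frac c{1000r^2},\qquad \rho\le\frac\gamma{1000r^2}.
\]
In Section~\ref{sec:dense} we impose finitely many further smallness conditions, first on $\gamma$ and then on $\rho$. They do not depend on the functions $f_I$ or on $\varepsilon$. Implied constants may depend on $d$, $s^*$, $\gamma$ and $\rho$. The letters $N$ and $P$ denote powers of two.

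\subsection{A norm on sequences}

We measure the cancellation in a sequence $a=(a(m))_{m\ge1}$ by
\[
\|a\|_\alpha=\sup_N N^{-\alpha}\Big(\int_\R|F_N(a,t)|^2\omega(t)\,dt\Big)^{1/2},\qquad F_N(a,t)=\sum_{N\le m<2N}a(m)m^{-it},
\]
where $\omega(t)=(1+|t|)^{-1-\rho}$. This norm decreases as $\alpha$ grows. We write $\widehat a(w)=\sum_m a(m)m^{-w}$.

\begin{lemma}\label{lem:norm}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $|a(m)|\le m^{\alpha-1}$, then $\|a\|_\alpha\ll1$. For every $a$ and bounded $z$ we have $\|a(m)m^z\|_{\alpha+\Real z}\ll\|a\|_\alpha$.
\item The sum of $a(m)$ over any subinterval of $[N,2N)$ is $\ll N^{\alpha+\rho}\|a\|_\alpha$.
\item Let $U(m)=\sum_{m'>m}u(m')$ with $\alpha'<-\rho$, or $U(m)=\sum_{m'\le m}u(m')$ with $\alpha'>0$. Then $\|aU\|_{\alpha+\alpha'+\rho}\ll\|a\|_\alpha\|u\|_{\alpha'}$.
\item Let $a$ be bounded and $\frac12<\alpha<1$. If $\widehat a(w)$ continues holomorphically to $\Real w\ge\alpha$ and is $O(1+|\Imag w|^{1/2})$ there, then
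\[
\|a\|_{\alpha+\rho}^2\ll\int_\R|\widehat a(\alpha+it)|^2\omega(t)\,dt.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\omega*\omega\ll\omega$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:conv}
\int\Big(\int|F(t+v)|\omega(v)\,dv\Big)^2\omega(t)\,dt\ll\iint|F(t+v)|^2\omega(v)\omega(t)\,dv\,dt\ll\int|F|^2\omega .
\end{equation}
By a \emph{trapezoid} we mean a trapezoidal function $\phi$ of height $1$, with support in $[-2,2]$ and slopes $O(N)$. For bounded $\alpha$, the Fourier transform of $\phi(x)e^{\alpha x}$ is
\begin{equation}\label{eq:trap}
\ll\min(1,|v|^{-1},Nv^{-2})\ll N^\rho\omega(v).
\end{equation}

The first claim in (a) is trivial. For the second, write $(m/N)^z$ on $[N,2N)$ as a smooth compactly supported function of $\log(m/N)$, and use Fourier inversion and \eqref{eq:conv}. On the integers, the indicator of a subinterval of $[N,2N)$ equals $\phi(\log(m/N))$ for a trapezoid $\phi$. Hence (b) follows from \eqref{eq:trap}. In the same way, Mellin inversion and a shift of the contour give
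\[
F_N(a,t)\ll N^{\alpha+\rho}\int|\widehat a(\alpha+it+iv)|\omega(v)\,dv,
\]
and (d) follows from \eqref{eq:conv}.

For (c), let $N\le m<2N$. Then $U(m)=C_N\pm\sum_{m<m'<2N}u(m')$, where $C_N\ll N^{\alpha'+\rho}\|u\|_{\alpha'}$ by (b). For integers $m,m'\in[N,2N)$, the indicator of $m<m'$ equals $\phi(\log(m'/m))$ for a trapezoid $\phi$. Therefore
\[
F_N(aU,t)-C_NF_N(a,t)\ll N^\rho\int|F_N(a,t+v)F_N(u,-v)|\omega(v)\,dv.
\]
It remains to apply the Cauchy--Schwarz inequality in $v$ and then \eqref{eq:conv}.
\end{proof}

\subsection{Iterated sums}

For the rest of this section fix $I\in\W$, put $b=\mu(I)$, and relabel the indices so that $I=(1,\ldots,n)$. Write $I_k=(k,\ldots,n)$, $S_k=S_{I_k}$ and $\mu_k=\mu(I_k)$. For sequences $a_1,\ldots,a_n$ define $\zeta_I(a)=V_1(0)$, where
\begin{equation}\label{eq:V}
V_{n+1}=1,\qquad V_k(m)=\sum_{m'>m}a_k(m')m'^{-s_k}V_{k+1}(m').
\end{equation}

We shall perturb the $a_k$ by sequences that are small only in norms with $\alpha$ close to $b$. Tails of mean less than $b$ are not stable under such perturbations, so we separate them off. Call $k$ \emph{low} if $\mu_k<b$. Define $G_I(a)=U_1(0)$, where $U_{n+1}=1$ and
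\begin{equation}\label{eq:U}
U_k(m)=\begin{cases}\displaystyle\sum_{m'>m}a_k(m')m'^{-s_k}U_{k+1}(m')&\text{if $k$ is not low},\\[3ex]
\displaystyle-\sum_{m'\le m}a_k(m')m'^{-s_k}U_{k+1}(m')&\text{if $k$ is low}.\end{cases}
\end{equation}
If $l$ is low, then $I_l\in\W$. In that case let $B_{I,l}(a)$ be the value of $U_1(0)$ when the recursion \eqref{eq:U} is started from $U_l=1$.

\begin{lemma}\label{lem:forms}
The maps $\zeta_I$, $G_I$ and $B_{I,l}$ are multilinear with values in $\A(K_I)$, and
\[
\zeta_I(a)\ll\prod_k\|a_k\|_{1/2+c},\qquad G_I(a)\ll\prod_k\|a_k\|_{b-c},\qquad B_{I,l}(a)\ll\prod_{k<l}\|a_k\|_{b+3\gamma}.
\]
If all $\|a_k\|_{1/2+c}$ are finite, then
\begin{equation}\label{eq:split}
\zeta_I(a)=G_I(a)+\sum_{l\ \mathrm{low}}\zeta_{I_l}(a)B_{I,l}(a).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that real numbers $x_k$ satisfy $x_k\ge x_{k+1}+\alpha_k-\sigma_k^*+2\rho$, that $x_k\ge0$ at the level where the recursion starts, and that at the other levels
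\begin{equation}\label{eq:signs}
x_k<-\rho\ \text{ if the sum is over }m'>m,\qquad x_k>0\ \text{ if the sum is over }m'\le m.
\end{equation}
By Lemma~\ref{lem:norm} and downward induction, the summand at level $k$ has norm $\|\cdot\|_{x_k}$ bounded by a constant times the product of the norms $\|a_j\|_{\alpha_j}$ involved. All the series then converge uniformly on $K_I$. In the three cases we take, respectively,
\begin{gather*}
x_k=(n-k+1)(\tfrac12+c+2\rho-\mu_k),\qquad x_k=(n-k+1)(b-c+2\rho-\mu_k),\\
x_k=(n-k+1)(b+3\gamma+2\rho-\mu_k)-2c.
\end{gather*}
Condition \eqref{eq:signs} holds by the choice of $c$. Finally, for low $l$ we can rewrite \eqref{eq:V} as $V_l(m)=\zeta_{I_l}(a)-\sum_{m'\le m}a_l(m')m'^{-s_l}V_{l+1}(m')$. Now \eqref{eq:split} follows by linearity.
\end{proof}

\subsection{Sequences containing powers}

A pole of $\widehat a$ at $z$ corresponds to a multiple of the sequence $e_z(m)=m^{z-1}$. Write $Z_k=z_k+\cdots+z_n$. Let $Q_1,\ldots,Q_n$ be compact, possibly empty, subsets of the strip $b-4r\gamma\le\Real z\le b+2\gamma$. We assume that they are \emph{non-resonant}, meaning that
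\begin{equation}\label{eq:nonres}
\Imag(S_k-Z_k)\ne0\qquad(1\le k\le n,\ \ s\in K_I,\ \ z_j\in Q_j\text{ for }j\ge k).
\end{equation}
By a \emph{power} in the $k$th place we mean $a_k=e_{z_k}$ with $z_k\in Q_k$. A function $h$ is \emph{of order $\alpha$} if $h(m)\ll m^\alpha$ and $h(m+1)-h(m)\ll m^{\alpha-1}$ for $m\ge1$.

Suppose that the places $k,\ldots,n$ are occupied by powers. The series \eqref{eq:U} may then diverge, and we regularize it. Put
\[
M_k(m)=m^{Z_k-S_k}\prod_{j\ge k}(S_j-Z_j)^{-1}\quad(m\ge1),\qquad M_k(0)=0.
\]
By downward induction we define $U_k$ so that
\begin{equation}\label{eq:reg}
U_k=M_k+h_k,\qquad h_k\text{ of order }\Real(Z_k-S_k)-c.
\end{equation}
Given $U_{k+1}$, we have
\[
m^{z_k-1-s_k}U_{k+1}(m)=M_k(m-1)-M_k(m)+\epsilon_k(m),\qquad \epsilon_k(m)\ll m^{\Real(Z_k-S_k)-c-1}.
\]
If $k$ is not low, then $\Real(Z_k-S_k)<c/2$, and we put $h_k(m)=\sum_{m'>m}\epsilon_k(m')$. If $k$ is low, then $\Real(Z_k-S_k)>2c$, and we put $h_k(m)=-\sum_{m'\le m}\epsilon_k(m')$. In both cases \eqref{eq:reg} holds. By telescoping, this step agrees with \eqref{eq:U} whenever $k$ is low or $\Real(Z_k-S_k)<0$.

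Now let some of the places be occupied by powers, and let $l$ be the last of the other places, with $l=0$ if there is none. We use \eqref{eq:reg} for $k>l$ and \eqref{eq:U} for $k\le l$, and we denote the resulting value $U_1(0)$ by $G_I^\sharp(a)$.

\begin{lemma}\label{lem:mixed}
Let $\alpha_k\in[b-4r\gamma,b+2\gamma]$, with $\alpha_k\ge\Real z_k$ at the powers. Assume that
\begin{equation}\label{eq:sub}
\sum_{j\ge k}(\alpha_j-b)\le-\frac\gamma2\qquad\text{for every $k\le l$ with }\mu_k=b.
\end{equation}
Then $G_I^\sharp(a)\ll\prod\|a_k\|_{\alpha_k}$ uniformly in $s\in K_I$ and in the $z_k$. The product is over the places not occupied by powers.
\end{lemma}

\begin{proof}
The case $l=0$ is clear. Otherwise put $x_k=\sum_{j\ge k}(\alpha_j-\sigma_j^*+2\rho)$. By \eqref{eq:reg} and Lemma~\ref{lem:norm}(a),(c), the summand at level $l$ has norm $\|\cdot\|_{x_l}\ll\|a_l\|_{\alpha_l}$. For $k\le l$, condition \eqref{eq:signs} follows from \eqref{eq:sub} if $\mu_k=b$, and from the choice of $c$ otherwise. Since $\|e_{z_k}\|_{\alpha_k}\ll1$, we conclude as in Lemma~\ref{lem:forms}.
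\end{proof}

Consider next sequences given with a decomposition
\begin{equation}\label{eq:decomp}
a_k=u_k+\int_{Q_k}e_z\,d\nu_k(z),\qquad \|u_k\|_{b-3r\gamma}<\infty,
\end{equation}
where $\nu_k$ is a complex measure of total variation $\|\nu_k\|$. We define $G_I^\sharp(a)$ by expanding multilinearly and integrating.

\begin{lemma}\label{lem:extension}
We have $G_I^\sharp(a)\ll\prod_k(\|u_k\|_{b-3r\gamma}+\|\nu_k\|)$ on $K_I$. If all $\|a_k\|_{b-c}$ are finite, then $G_I^\sharp(a)=G_I(a)$.
\end{lemma}

\begin{proof}
The bound follows from Lemma~\ref{lem:mixed}, because $-3r\gamma+2(r-1)\gamma\le-\gamma/2$.

For the second claim, replace every $s_k$ by $s_k+x$, where $0\le\Real x\le3\gamma$ and $|\Imag x|$ is so small that \eqref{eq:nonres} persists. The exponents in the preceding proofs decrease by at most $3r\gamma$, which affects none of the sign conditions. So both sides are continuous in $x$ and holomorphic inside this rectangle. If $\Real x>5\gamma/2$, then $\Real(Z_k-S_k)<0$ for every $k$ that is not low, and the regularization agrees with \eqref{eq:U}. For such $x$, the proof of Lemma~\ref{lem:forms} also shows that $G_I$ is bounded in the norms $\|\cdot\|_{b+2\gamma+\rho}$, in which $z\mapsto e_z$ is continuous. The two sides therefore agree for such $x$ by multilinearity, and hence for $x=0$.
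\end{proof}

The following formula is the source of our main terms. Put
\[
\alpha^\flat=b-(n-1)\gamma+\gamma/4.
\]

\begin{lemma}\label{lem:residue}
Let $n\ge2$. Suppose that $a_l=g$ with $\|g\|_{b-3r\gamma}<\infty$, and that all other places are occupied by powers with $|\Real z_k-b-\gamma|\le\rho$. Put $z_l=S_1-\sum_{k\ne l}z_k$. Then
\[
G_I^\sharp(a)=\widehat g(z_l)\prod_{k=2}^n(S_k-Z_k)^{-1}+O(\|g\|_{\alpha^\flat}).
\]
\end{lemma}

\begin{proof}
Note that $|\Real z_l-b+(n-1)\gamma|\le2r\rho$. The truncations of $g$ at powers of two converge to $g$ in $\|\cdot\|_{b-3r\gamma+\rho}$. By Lemmas \ref{lem:norm} and \ref{lem:mixed} we may therefore assume that $g$ has finite support.

Put $Y_1=1$ and, for $2\le k\le l$,
\[
Y_k(m)=\begin{cases}\sum_{m'<m}m'^{z_{k-1}-1-s_{k-1}}Y_{k-1}(m')&\text{if $k$ is not low},\\[1ex]
-\sum_{m'\ge m}m'^{z_{k-1}-1-s_{k-1}}Y_{k-1}(m')&\text{if $k$ is low}.\end{cases}
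\]
For these $k$ we have $\sum_{j<k}(z_j-s_j)=S_k-Z_k$, and the real part of this number is within $2r\rho$ of $(k-1)\gamma+(n-k+1)(\mu_k-b)$. It exceeds $3\gamma/4$ if $k$ is not low, and it is less than $-c$ if $k$ is low. By induction all these sums converge absolutely, and $Y_k(m)$ differs from $m^{S_k-Z_k}\prod_{j=2}^k(S_j-Z_j)^{-1}$ by a function of order $\Real(S_k-Z_k)-\gamma/2$. Interchanging the summations in \eqref{eq:U} and using \eqref{eq:reg}, we obtain
\[
G_I^\sharp(a)=\sum_mg(m)m^{-s_l}Y_l(m)U_{l+1}(m)=\sum_mg(m)\Big(m^{-z_l}\prod_{k=2}^n(S_k-Z_k)^{-1}+h(m)\Big),
\]
where $h$ is of order $-\Real z_l-\gamma/2$. Since $\alpha^\flat+\rho<\Real z_l+\gamma/2$, partial summation and Lemma~\ref{lem:norm}(b) give $\sum_m g(m)h(m)\ll\|g\|_{\alpha^\flat}$.
\end{proof}

\section{Euler products with prescribed poles}\label{sec:euler}

Let $\Delta=\{\pm d_1,\ldots,\pm d_r\}$. Let $\G$ be the compact group obtained as the closure of the points $(p^{-i\delta\tau})_{p,\,\delta\in\Delta}$, $\tau\in\R$. An element $\chi\in\G$ is a family of unimodular completely multiplicative functions $\chi_\delta$ with $\chi_{-\delta}=\overline{\chi_\delta}$. We write $\|\chi\|_\alpha=\max_\delta\|\chi_\delta\|_\alpha$ and $A_\delta=\widehat{\chi_\delta}$. In expressions such as $\zeta_I(\chi)$ or $G_I(\chi)$, the place of the index $j$ is occupied by $\chi_{d_j}$.

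Using Emsalem's theorem, Pa\'nkowski \cite[Section~2]{Pankowski} proved that there is a finite set $\mathcal S$ of primes such that
\begin{equation}\label{eq:product}
\G=H_{\mathcal S}\times\prod_{p\notin\mathcal S}H,\qquad H=\overline{\{(e^{i\delta x})_{\delta\in\Delta}:x\in\R\}},
\end{equation}
where $H_{\mathcal S}$ is the projection of $\G$ to the primes in $\mathcal S$. Thus the values $\chi(p)\in H$ at large primes may be chosen freely. The coordinates on $H$ are distinct nontrivial characters.

\subsection{Prescribing the values at primes}

A \emph{bias} is a family of complex numbers $v_\delta(p)$, given for large $p$, with $v_{-\delta}=\overline{v_\delta}$ and $\sum_\delta|v_\delta(p)|\le1$. Put $\ell(w)=\log(3+|\Imag w|)$. We say that $\chi$ \emph{follows $v$ at $P$} if
\[
\Big|\sum_{P<p\le2P}(\chi_\delta(p)-v_\delta(p))p^{-w}\Big|\le P^{-\gamma/2}\ell(w)\qquad(\delta\in\Delta,\ \Real w\ge\tfrac12+\gamma).
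\]
The higher powers of these primes contribute only $O(P^{-2\gamma})$ to the logarithm of the Euler product in this half-plane.

\begin{lemma}\label{lem:round}
There is $P_0$ such that the following holds for all $P\ge P_0$ and all biases $v$. Choose the $\chi(p)$, $P<p\le2P$, independently, with density $1+\sum_\delta v_\delta(p)\overline{\chi_\delta(p)}$ with respect to the Haar measure on $H$. Then $\chi$ follows $v$ at $P$ with probability at least $1-1/P$.
\end{lemma}

\begin{proof}
By orthogonality, $\chi_\delta(p)$ has mean $v_\delta(p)$. For fixed $w$ and $\delta$, Hoeffding's inequality shows that the sum exceeds $\frac13P^{-\gamma/2}\ell(w)$ in modulus with probability at most $4\exp(-c'P^\gamma\ell(w)^2)$, where $c'>0$ is absolute. Add these probabilities over a grid of mesh $1/P$ in the strip $\frac12+\gamma\le\Real w\le2$. The total is less than $1/P$ for large $P$. The sum has derivative $O(P^{1/2}\log P)$ in this strip, and it is $O(1/P)$ for $\Real w\ge2$. This proves the lemma.
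\end{proof}

Call $\chi$ \emph{regular} if it follows the zero bias at all large $P$. Almost every $\chi\in\G$ is regular. For regular $\chi$, the function $\log A_\delta$ is holomorphic in $\Real w>\frac12+\gamma$ and is $O(1)+o(\ell(w))$ there. This is the familiar Lindel\"of property of random Euler products; compare \cite{Helson}. Lemma~\ref{lem:norm}(d) gives $\|\chi\|_{1/2+2\gamma}<\infty$. We shall repeatedly combine that lemma with the elementary implication
\begin{equation}\label{eq:small}
A\ll e^{\rho\ell/6},\quad|h|\le\eta\ell\quad\Longrightarrow\quad A\,(e^h-1)\ll\eta\,e^{\rho\ell/3}\qquad(\eta\le\rho/12).
\end{equation}
On a vertical line, $e^{\rho\ell/3}$ is square integrable against $\omega$. So is $\zeta(\sigma+it)$ for $\sigma>\frac12$, away from the pole, by the classical mean square estimate.

The next lemma is a variant of the denseness lemma of Voronin and Bagchi \cite{Bagchi}, and the proof follows the usual pattern.

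\begin{lemma}\label{lem:voronin}
Suppose that at all large $P$ the element $\chi$ follows a bias $v$ with $v_\delta(p)\to0$. Let $\alpha<1$, let $E_\delta$ be finite unions of disjoint closed discs in $\frac12+\gamma<\Real w<\alpha$, and let $f_\delta\in\A(E_\delta)$. Assume that $E_{-\delta}$ is the conjugate of $E_\delta$ and that $f_{-\delta}(w)=\overline{f_\delta(\overline w)}$. Then for every $\eta>0$ one can change $\chi$ at finitely many primes so that $A_\delta$ is multiplied by $e^{h_\delta}$, where
\[
|h_\delta-f_\delta|<\eta\ \text{ on }E_\delta,\qquad |h_\delta(w)|\le\eta\ell(w)\ \text{ for }\Real w\ge\alpha+\rho.
\]
\end{lemma}

\begin{proof}
Fix $\delta>0$ and a large power of two $y$. We claim that $f_\delta$ is a uniform limit on $E_\delta$ of finite sums $\sum_{p>y}v'_\delta(p)p^{-w}$ with $|v'_\delta(p)|\le p^{\alpha-1}$. These sums form a convex balanced set. If the claim fails, the Hahn--Banach theorem gives a measure $\nu$ on $E_\delta$ with $\int f_\delta\,d\nu\ne0$ and
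\begin{equation}\label{eq:HB}
\sum_pp^{\alpha-1}|\Lambda(\log p)|<\infty,\qquad\Lambda(x)=\int e^{-wx}\,d\nu(w).
\end{equation}
Choose $\alpha'<\alpha$ with $\Real w<\alpha'$ on $E_\delta$. Suppose that $|\Lambda(x)|\ge e^{-\alpha'x}$ for arbitrarily large $x$. On $[x,x+1]$, the function $\Lambda$ is within $e^{-2x}$ of a Taylor polynomial of degree $O(x)$. By Markov's inequality for polynomials, $|\Lambda|\gg e^{-\alpha'x}$ on a subinterval of length $\gg x^{-2}$. By the prime number theorem, this subinterval contributes $\gg e^{(\alpha-\alpha')x}x^{-3}$ to \eqref{eq:HB}, which is impossible. Hence $\Lambda(x)\ll e^{-\alpha'x}$, and the formula
\[
\int\frac{d\nu(w)}{w-z}=\int_0^\infty\Lambda(x)e^{zx}\,dx
\]
continues the Cauchy transform of $\nu$ to $\Real z<\alpha'$. The transform is then entire and vanishes at infinity, so it is zero. Thus $\nu$ annihilates all polynomials, and with them $f_\delta$. This contradiction proves the claim.

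Define $v'_{-\delta}$ by conjugation. On the finitely many dyadic ranges that meet the support of $v'$, use Lemma~\ref{lem:round} to choose new values following $v+v'$. Then $h_\delta(w)=\sum_pv'_\delta(p)p^{-w}+O(y^{-\gamma/2}\ell(w))$. The sum is $O(y^{-\rho})$ for $\Real w\ge\alpha+\rho$, so it suffices to take $y$ large.
\end{proof}

\subsection{Inserting and removing poles}

We need a power saving in sums over primes, uniformly up to very large heights. It comes from the following theorem of \cite{OpenAI}; see also \cite{Ji,Liu}.

\begin{theorem}\label{thm:qrh}
The function $\zeta(s)$ has no zeros in the half-plane $\Real s>7/8$.
\end{theorem}

Let $b$ be the mean of a word in $\W$, and put $\beta=b-4r\gamma$. Theorem~\ref{thm:qrh} is used only in the next lemma.

\begin{lemma}\label{lem:primes}
Let $k(x)e^{-(b+2\gamma)x}$ be $O(1)$ and have variation $O(1)$ on every interval of length one. Then for $\Real w\ge\beta$,
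\[
\sum_{P<p\le2P}\frac{k(\log p)\log p}{p^{1+w}}-\int_{\log P}^{\log2P}k(x)e^{-wx}\,dx\ll P^{-\gamma}\ell(w).
\]
\end{lemma}

\begin{proof}
The explicit formula and Theorem~\ref{thm:qrh} give, uniformly for $x\ge2$ and real $t$,
\[
\sum_{p\le x}p^{-it}\log p=\frac{x^{1-it}}{1-it}+O\big(x^{7/8}\log^2(x(2+|t|))\big).
\]
The error is also $O(x)$. By partial summation, the difference in the lemma is
\[
\ll P^{(4r+2)\gamma}\min\big(1,P^{-1/9}\ell(w)^2\big)\le P^{(4r+2)\gamma-1/18}\ell(w).\qedhere
\]
\end{proof}

For $\delta\in\Delta$, let $\ZZ_\delta$ be a finite set of points with $|\Real z-b-\gamma|\le\rho$, such that $\ZZ_{-\delta}$ is the conjugate of $\ZZ_\delta$. We assume that for each $\delta$ the rectangles
\begin{equation}\label{eq:rect}
\{w:\ \beta\le\Real w\le b+2\gamma,\ \ |\Imag(w-z)|\le e^{10r}\gamma\},\qquad z\in\ZZ_\delta,
\end{equation}
are disjoint, and we denote their union by $Q_\delta$. Implied constants may now depend on these sets.

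We say that $\chi$ \emph{has poles at $\ZZ$} if, for some $0<\lambda\le\gamma/2$, it follows at all large $P$ the bias
\begin{equation}\label{eq:polebias}
v_\delta(p)=\frac{k_\delta(\log p)\log p}p,\qquad k_\delta(x)=\sum_{z\in\ZZ_\delta}\int_{z-\lambda}^ze^{ux}\,du.
\end{equation}
The Laplace transform of $k_\delta$ is $\sum_z\log(1+\lambda/(w-z))$. So Lemma~\ref{lem:primes} gives
\[
A_\delta(w)=e^{E_\delta(w)}\prod_{z\in\ZZ_\delta}\Big(1+\frac\lambda{w-z}\Big),
\]
where the function $E_\delta$ is holomorphic in $\Real w>\beta$, continuous up to the boundary, and $O(1)+o(\ell(w))$. Let $R_{\delta,z}\ne0$ be the residue of $A_\delta$ at $z$. Since $\widehat{e_z}(w)=\zeta(w-z+1)$, Lemma~\ref{lem:norm}(d) on the line $\Real w=\beta+\gamma/2$ yields a decomposition of the type \eqref{eq:decomp}:
\begin{equation}\label{eq:poledecomp}
\chi_\delta=u_\delta+\sum_{z\in\ZZ_\delta}R_{\delta,z}e_z,\qquad\|u_\delta\|_{b-3r\gamma}<\infty.
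\end{equation}

\begin{lemma}\label{lem:poles}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\chi$ be regular. There is a sequence of elements with poles at $\ZZ$ for which, in the notation \eqref{eq:poledecomp}, $\|u_\delta-\chi_\delta\|_{b-3r\gamma}\to0$ and $R_{\delta,z}\to0$. Their Euler products tend to $A_\delta$ locally uniformly in $\beta<\Real w<b$.
\item Let $\chi$ have poles at $\ZZ$. There are regular elements $\chi^L$ such that
\[
\chi^L_\delta-\chi_\delta=u^L_\delta+\int_{Q_\delta}e_z\,d\nu^L_\delta(z),\qquad\|u^L_\delta\|_{b-3r\gamma}+\|\nu^L_\delta\|\to0\quad(L\to\infty).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y$ be a large power of two and $\lambda=y^{-2}$. Keep $\chi(p)$ for $p\le y$, and choose the other values so as to follow \eqref{eq:polebias} at every $P\ge y$. This multiplies $A_\delta$ by $e^{h}\prod_z(1+\lambda/(w-z))$, where
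\[
h(w)=-\int_0^{\log y}k_\delta(x)e^{-wx}\,dx+O(y^{-\gamma/2}\ell(w))\ll y^{-\gamma/2}\ell(w)\qquad(\Real w\ge\beta).
\]
Let $y\to\infty$, and apply \eqref{eq:small} and Lemma~\ref{lem:norm}(d).

(ii) We switch the bias off gradually. Let $\xi_1,\ldots,\xi_L$ be independent random variables, uniform on $[0,1/\gamma]$, and let $\psi(x)$ be the probability that $L\log2+\xi_1+\cdots+\xi_L>x$. Then for $\Real v>0$,
\[
\int_0^\infty(1-\psi(x))e^{-vx}\,dx=\frac{q(v)^L}v,\qquad q(v)=2^{-v}\,\frac{1-e^{-v/\gamma}}{v/\gamma}.
\]
Let $\chi^L$ agree with $\chi$ for $p\le2^L$ and follow $\psi(\log p)v_\delta(p)$ at every $P\ge2^L$. It is regular, because $\psi(x)=0$ for large $x$. Let $A^L_\delta$ be its Euler products, and let $\mathcal D$ be the closure of $\{\Real w\ge\beta\}\setminus Q_\delta$. As $\psi$ is monotone, Lemma~\ref{lem:primes} applies to $(1-\psi)k_\delta$ uniformly in $L$. It gives, first for $\Real w>1$ and then by continuation on $\mathcal D$,
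\[
\log\frac{A^L_\delta(w)}{A_\delta(w)}=-\sum_{z\in\ZZ_\delta}\int_{z-\lambda}^z\frac{q(w-u)^L}{w-u}\,du+O(2^{-\gamma L/2}\ell(w)).
\]
For $w\in\mathcal D$ and $v=w-u$ there are two possibilities. Either $\Real v\ge\gamma/2$, and then $|q(v)|\le2^{-\gamma/2}$. Or $|\Imag v|\ge e^{10r}\gamma$ and $\Real v\ge-(4r+2)\gamma$, and then $|q(v)|\le2(1+e^{4r+2})e^{-10r}\le\frac12$. By \eqref{eq:small}, the function $F=A^L_\delta-A_\delta$ therefore satisfies $|F|\le\eta_Le^{\rho\ell/3}$ on $\mathcal D$, where $\eta_L\to0$.

Let $\Gamma$ be the part of the positively oriented boundary of $Q_\delta$ that lies in $\Real w>\beta$. Put $d\nu^L_\delta=F(z)\,dz/(2\pi i)$ on $\Gamma$, so that $\|\nu_\delta^L\|\ll\eta_L$, and define $u^L_\delta$ by the identity in (ii). The function
\[
F(w)\mathbf 1_{\mathcal D}(w)-\int_\Gamma\zeta(w-z+1)\,d\nu^L_\delta(z)
\]
equals $\widehat{u^L_\delta}(w)$ for $\Real w>1$. By Cauchy's formula the jumps of its two terms across $\Gamma$ cancel, so it is holomorphic in $\Real w>\beta$. On the line $\Real w=\beta+\gamma/2$ it is
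\[
\ll\eta_L\Big(e^{\rho\ell(w)/3}+\int_\Gamma|\zeta(w-z+1)|\,|dz|\Big).
\]
The last integral has only logarithmic singularities where the line meets $\Gamma$, and it is square integrable against $\omega$. Hence $\|u^L_\delta\|_{b-3r\gamma}\ll\eta_L$ by Lemma~\ref{lem:norm}(d).
\end{proof}

\section{Denseness lemma}\label{sec:dense}

We now show that the families $(\zeta_I(\chi))_{I\in\W}$ with $\chi$ regular approximate every family $(f_I)$ allowed in Theorem~\ref{thm:main}. The main step is to change one function $G_I$ by a prescribed amount without disturbing those already arranged.

Fix real numbers $\theta_1,\ldots,\theta_r$ such that
\begin{equation}\label{eq:generic}
\text{no nontrivial integer combination of the $\theta_k$ lies in }\textstyle\sum_j\Q\,\Imag s_j^*.
\end{equation}
Let $I\in\W$ have length $n\ge2$ and mean $b$. Let $i_0$ be its first entry, and let $I'$ be the set of its other entries. Put
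\[
\W_I=\{J\in\W:\ \mu(J)=b,\ |J|\le n\},\qquad z_k^*=b+\gamma+i\theta_k\quad(k\in I').
\]
For $z=(z_k)_{k\in I'}$ with $|z_k-z_k^*|\le\rho$, we take
\[
\ZZ_\delta=\{z_k:d_k=\delta\}\cup\{\overline{z_k}:d_k=-\delta\}.
\]

If $\gamma$ is small enough, the rectangles \eqref{eq:rect} are disjoint, and the sets $Q_{d_j}$, $j\in J$, are non-resonant for every word $J$. To see the latter, choose for each $j\in J$ an index $k(j)\in I'$ and a sign with $d_j=\pm d_{k(j)}$. It suffices to check that $\sum_{j\in J}\pm\theta_{k(j)}\ne\Imag S_J^*$. If this combination of the $\theta_k$ is nontrivial, we use \eqref{eq:generic}. If it is trivial, then $\sum_{j\in J}d_j=0$, and we use \eqref{eq:H2}.

Let $J\in\W_I$. If $|J|=n$ and $S_J^*=S_I^*$, let $\mathcal M^+(J)$ be the set of bijections $\pi:J\to I$ with $d_{\pi(j)}=d_j$ for all $j$. If $|J|=n$ and $\overline{S_J^*}=S_I^*$, let $\mathcal M^-(J)$ be the set of bijections with $d_{\pi(j)}=-d_j$ for all $j$. In all other cases these sets are empty. For such a bijection put
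\[
C_\pi(s,z)=\prod_{J'}\Big(\sum_{j\in J'}(s_j-z_{\pi(j)})\Big)^{-1},\qquad\text{where }z_{i_0}=S_J-\sum_{k\in I'}z_k,
\]
and $J'$ runs over the $n-1$ proper tails of $J$. For a polynomial $\varphi$ in one variable define
\[
\Phi_J(z,\varphi)(s)=\sum_{\pi\in\mathcal M^+(J)}C_\pi(s,z)\varphi(S_J)+\sum_{\pi\in\mathcal M^-(J)}\overline{C_\pi(\overline s,z)\varphi(\overline{S_J})}.
\]
This expression is $\R$-linear in $\varphi$.

\begin{lemma}\label{lem:move}
Let $\chi$ be regular, $|z_k-z_k^*|\le\rho$, $\varphi$ a polynomial and $\eta>0$. There is a regular $\chi'$ with $\|\chi'-\chi\|_{b+3\gamma}<\eta$ and
\[
\sup_{K_J}|G_J(\chi')-G_J(\chi)-\Phi_J(z,\varphi)|<\eta\qquad(J\in\W_I).
\]
\end{lemma}

\begin{proof}
Every polynomial is a sum of two polynomials without zeros in the disc $|w-S_I^*|\le3r\rho$, and the lemma can be applied to them in succession. So we may assume that $\varphi$ has no zeros there.

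\emph{Step 1: inserting the poles.} By Lemmas \ref{lem:poles}(i) and \ref{lem:extension}, there is $\chi^{(1)}$ with poles at $\ZZ$, say
\[
\chi^{(1)}_\delta=u_\delta+\sum_{z'\in\ZZ_\delta}R_{\delta,z'}e_{z'},
\]
for which $\|u_\delta-\chi_\delta\|_{b-3r\gamma}$, the residues, and the differences $G^\sharp_J(\chi^{(1)})-G_J(\chi)$ are as small as we wish. The product $R=\prod_{k\in I'}R_{d_k,z_k}$ is nonzero and as small as we wish. Put $w^*=S_I^*-\sum_{k\in I'}z_k^*$. The Euler products $A^{(1)}_\delta$ have neither zeros nor poles in the disc $|w-w^*|\le2r\rho$, and they remain bounded there. Hence we can also arrange that
\[
f(w)=\log\bigg(1+\frac{\varphi(w+\sum_{k\in I'}z_k)}{R\,A^{(1)}_{d_{i_0}}(w)}\bigg)
\]
has a holomorphic branch on this disc. We now fix $\chi^{(1)}$.

\emph{Step 2: producing the main term.} Consider all points
\begin{equation}\label{eq:points}
S_J-\sum_{l\in J,\ l\ne j}z'_l,\qquad J\in\W_I,\ \ |J|=n,\ \ j\in J,\ \ z'_l\in\ZZ_{d_l},\ \ s_J\in K_J.
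\end{equation}
Each lies within $2r\rho$ of its value at $(s^*,z^*)$, which we call its \emph{centre}. There are finitely many centres, all with real part $b-(n-1)\gamma$, and $w^*$ is one of them. Let $E$ be the union of the closed discs of radius $2r\rho$ about the centres and their conjugates. For small $\rho$, any two different discs are disjoint.

Apply Lemma~\ref{lem:voronin} to $\chi^{(1)}$, with $E_\delta=E$, $\alpha=\alpha^\flat-\gamma/8$ and an accuracy $\eta'$ that will tend to zero. We take $f_{d_{i_0}}=f$ on the disc about $w^*$, define $f_{-d_{i_0}}$ on the conjugate disc by symmetry, and put $f_\delta=0$ in all other cases. We obtain $\chi^{(2)}$ with poles at $\ZZ$ and with residues $R'_{\delta,z'}=R_{\delta,z'}e^{h_\delta(z')}\to R_{\delta,z'}$. Write its decomposition \eqref{eq:poledecomp} as
\begin{equation}\label{eq:chi2}
\chi^{(2)}_\delta=u_\delta+g_\delta+\sum_{z'}R'_{\delta,z'}e_{z'}.
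\end{equation}
Then $\|g_\delta\|_{b-3r\gamma}<\infty$ and
\[
\widehat{g_\delta}(w)=A^{(1)}_\delta(w)\big(e^{h_\delta(w)}-1\big)-\sum_{z'}(R'_{\delta,z'}-R_{\delta,z'})\zeta(w-z'+1).
\]
As $\eta'\to0$, we get $\|g_\delta\|_{\alpha^\flat}\to0$ from \eqref{eq:small} and Lemma~\ref{lem:norm}(d) on the line $\Real w=\alpha+\rho$. Moreover, $\widehat{g_\delta}\to A^{(1)}_\delta(e^{f_\delta}-1)$ uniformly on $E$.

Expand $G_J^\sharp(\chi^{(2)})$ according to \eqref{eq:chi2}. The terms containing no $g_\delta$ tend in total to $G^\sharp_J(\chi^{(1)})$. To the other terms we apply Lemma~\ref{lem:mixed}, with exponent $b+\gamma+\rho$ at the powers and $\alpha^\flat$ at the remaining places. A tail with at most $n-2$ powers and at least one other place satisfies \eqref{eq:sub}, since
\[
(n-2)(\gamma+\rho)-(n-1)\gamma+\gamma/4\le-\gamma/2.
\]
So every term containing some $g_\delta$ tends to zero, unless $|J|=n$, the place of one index $j$ is occupied by $g_{d_j}$, and all the other places are occupied by powers $e_{z_l'}$.

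Lemma~\ref{lem:residue} expresses such a term through the value of $\widehat{g_{d_j}}$ at the point \eqref{eq:points}. Its limit is therefore zero, except in two cases. In the first case, $d_j=d_{i_0}$ and the centre is $w^*$. By \eqref{eq:generic}, this means that the $z'_l$ are the points $z_k$, $k\in I'$, in some order, and that $S_J^*=S_I^*$. These choices correspond exactly to the $\pi\in\mathcal M^+(J)$, with $\pi(j)=i_0$. The product of the residues tends to $R$, and $\widehat{g_{d_j}}$ tends to $\varphi(S_J)/R$ at the point in question. So the limit is $C_\pi(s,z)\varphi(S_J)$. In the second case, $d_j=-d_{i_0}$ and the centre is $\overline{w^*}$. By conjugation, this gives the terms with $\pi\in\mathcal M^-(J)$. Thus
\[
G^\sharp_J(\chi^{(2)})\longrightarrow G^\sharp_J(\chi^{(1)})+\Phi_J(z,\varphi)\qquad(\eta'\to0)
\]
uniformly on $K_J$. We now fix $\chi^{(2)}$ with $\eta'$ small.

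\emph{Step 3: removing the poles.} Apply Lemma~\ref{lem:poles}(ii) to $\chi^{(2)}$. The resulting elements $\chi^L$ are regular, so Lemma~\ref{lem:extension} gives
\[
G_J(\chi^L)=G_J^\sharp(\chi^L)\longrightarrow G^\sharp_J(\chi^{(2)})\qquad(L\to\infty).
\]
Take $\chi'=\chi^L$ with $L$ large. The difference $\chi'_\delta-\chi_\delta$ is the sum of $u_\delta-\chi_\delta$, $g_\delta$, $u^L_\delta$ and an integral of powers against a measure of small total variation. Each of these is small in $\|\cdot\|_{b+3\gamma}$.
\end{proof}

Next we show that these changes generate everything we need. This is where the condition on the last entry of a word is used.

\begin{lemma}\label{lem:span}
Let $\mathcal V$ be the closed real subspace of $\prod_{J\in\W_I}\A(K_J)$ spanned by the families $\Phi(z,\varphi)=(\Phi_J(z,\varphi))_J$ from Lemma~\ref{lem:move}. If $\rho$ is small enough, then $\mathcal V$ contains every family whose components with $J\ne I$ are zero.
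\end{lemma}

\begin{proof}
For $1\le m\le n-1$, let $x_m$ be the sum of $z_k-s_k^*$ over the tail of $I$ of length $m$. The $x_m$ are affine coordinates for $z$. For $\pi\in\mathcal M^+(J)$ and $s=s^*$, the denominator of $C_\pi$ that belongs to a tail $J'$ equals
\begin{equation}\label{eq:denom}
\sum_{j\in J'}(s_j^*-s^*_{\pi(j)})-\sum_{m=1}^{n-1}(\iota_m-\iota_{m+1})x_m.
\end{equation}
Here $\iota_m=1$ if the $m$th entry of $I$ from the end lies in $\pi(J')$, and $\iota_m=0$ otherwise. For $\pi\in\mathcal M^-(J)$ the same holds with $\overline{s_j^*}$ in place of $s_j^*$. The linear part of \eqref{eq:denom} is nonzero, because $\pi(J')$ is a proper nonempty subset of $I$. Call the least $m$ with $\iota_m\ne\iota_{m+1}$ its \emph{leading index}.

Choose $0<\kappa<\frac13$ such that every nonzero constant term in \eqref{eq:denom} exceeds $3\kappa$ in modulus. Then none of the functions \eqref{eq:denom} vanishes on the torus $\mathcal T=\{|x_m|=\kappa^m\text{ for all }m\}$. By \eqref{eq:generic}, none vanishes at $z^*$. The complement of finitely many complex hyperplanes is connected, so it contains a relatively compact connected open set $\mathcal U\supset\mathcal T\cup\{z^*\}$. For small $\rho$, the denominators stay away from zero for all $z\in\mathcal U$ and $s_J\in K_J$. A continuous real functional applied to $\Phi(z,\varphi)$ is then real analytic in $z\in\mathcal U$. If it vanishes near $z^*$, it vanishes on $\mathcal U$. By the Hahn--Banach theorem, $\Phi(z,\varphi)\in\mathcal V$ for all $z\in\mathcal T$.

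Let $F(x,w)$ be a polynomial, and put $\varphi_x(w)=x_1\cdots x_{n-1}F(x,w)$. The mean of $\Phi(z,\varphi_x)$ over $\mathcal T$ belongs to $\mathcal V$. A bijection $\pi\in\mathcal M^+(J)$ contributes to it
\begin{equation}\label{eq:torusint}
\frac1{(2\pi i)^{n-1}}\int_{\mathcal T}C_\pi(s,z)F(x,S_J)\,dx_1\cdots dx_{n-1}.
\end{equation}
A bijection in $\mathcal M^-(J)$ contributes the conjugate of this integral taken at $\overline s$.

We may assume that $\rho$ is small compared with $\kappa^n$. Suppose that some $m$ is not the leading index of a denominator with zero constant term. Then the integrand is holomorphic in the disc $|x_m|\le\kappa^m$ when the other variables are on their circles, and the integral vanishes. So a nonzero contribution requires that all $n-1$ constant terms vanish and that the leading indices be distinct.

The vanishing of the constant terms, together with the condition on $S_J^*$, gives $s^*_{\pi(j)}=s_j^*$ for all $j$ if $\pi\in\mathcal M^+(J)$, and $s^*_{\pi(j)}=\overline{s_j^*}$ if $\pi\in\mathcal M^-(J)$. By \eqref{eq:H1} and $d_j\ne0$, the second case cannot occur, and in the first $\pi$ is the identity. Thus $J$ is a rearrangement of $I$, and both words end with their largest entry. Consequently, the leading index for the tail $J'$ of length $m$ is the length of the longest tail of $I$ contained in $J'$, which is at most $m$. Since the leading indices are distinct, it equals $m$ for each $m$. Hence $J=I$.

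For $J=I$ and the identity $\pi$, Cauchy's formula shows that \eqref{eq:torusint} equals $(-1)^{n-1}F(x(s),S_I)$. Here $x_m(s)$ is the sum of $s_k-s_k^*$ over the tail of length $m$. This is an arbitrary polynomial in $s_I$, and polynomials are dense in $\A(K_I)$.
\end{proof}

We fix $\gamma$ and then $\rho$ so that the above conditions hold for all $I\in\W$ with $|I|\ge2$. We also require that \eqref{eq:H1} and \eqref{eq:H2} remain true at every point of the closed polydisc of radius $\rho$ about $s^*$.

\begin{lemma}\label{lem:level}
Let $b$ be the mean of a word in $\W$. For each $J\in\W$ with $\mu(J)=b$, let $F_J\in\A(K_J)$, without zeros if $|J|=1$. For every regular $\chi$ and $\eta>0$, there is a regular $\chi'$ such that $\|\chi'-\chi\|_{b+3\gamma}<\eta$ and $\sup_{K_J}|G_J(\chi')-F_J|<\eta$ for all these $J$.
\end{lemma}

\begin{proof}
For $J=(j)$ we have $G_J(\chi)=A_{d_j}(s_j)$. Given $\delta$, consider the discs $K_J$ with $d_j=\delta$ and the conjugates of the discs $K_J$ with $d_j=-\delta$. They are disjoint by \eqref{eq:H1}. Apply Lemma~\ref{lem:voronin} with $\alpha=b+\gamma$ and $f_{d_j}=\log(F_J/A_{d_j})$ on $K_J$. This settles the words of length one. The change in $\chi$ is small in $\|\cdot\|_{b+3\gamma}$, by \eqref{eq:small} and Lemma~\ref{lem:norm}(d).

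Treat the other words $I$ of mean $b$ one at a time, in order of increasing length. By Lemma~\ref{lem:span}, finitely many applications of Lemma~\ref{lem:move} bring $G_I$ arbitrarily close to $F_I$. In total they change by arbitrarily little the other $G_J$ with $J\in\W_I$, which include all those treated before. They also change $\chi$ by arbitrarily little in $\|\cdot\|_{b+3\gamma}$.
\end{proof}

\begin{theorem}\label{thm:dense}
Let $(f_I)_{I\in\W}$ be as in Theorem~\ref{thm:main} and let $\eta>0$. There is a regular $\chi$ such that $\sup_{K_I}|\zeta_I(\chi)-f_I|<\eta$ for every $I\in\W$.
\end{theorem}

\begin{proof}
Let $b$ run through the means of the words in $\W$ in increasing order. We prove by induction the following claim. For every regular $\chi$ there is a regular $\chi'$, arbitrarily close to $\chi$ in $\|\cdot\|_{b+3\gamma}$, such that $\zeta_I(\chi')$ is arbitrarily close to $f_I$ whenever $\mu(I)\le b$.

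Given $\chi$, apply Lemma~\ref{lem:level} with
\[
F_I=f_I-\sum_{l\ \mathrm{low}}f_{I_l}B_{I,l}(\chi)\qquad(\mu(I)=b),
\]
and call the result $\chi''$. Note that $F_I=f_I$ if $|I|=1$. If $b$ is the least mean, there are no low indices, and we take $\chi'=\chi''$.

Otherwise let $b'\le b-4c$ be the preceding mean, and apply the induction hypothesis to $\chi''$. We obtain $\chi'$ with $\zeta_J(\chi')$ close to $f_J$ for all $J$ with $\mu(J)<b$. Moreover, $\chi'$ is as close to $\chi''$ as we wish in $\|\cdot\|_{b'+3\gamma}$, and hence in $\|\cdot\|_{b-c}$. Let $\mu(I)=b$. By Lemma~\ref{lem:forms}, $G_I(\chi')$ is close to $G_I(\chi'')$, and so to $F_I$. By the same lemma, $B_{I,l}(\chi')$ is close to $B_{I,l}(\chi)$. Now \eqref{eq:split} shows that $\zeta_I(\chi')$ is close to $f_I$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to pass from $\G$ to the actual shifts. We begin with the part of the multiple sum that lies beyond $T^{1+\rho}$. As before, relabel $I\in\W$ as $(1,\ldots,n)$, and put $n_k=n-k+1$. Let $V_k(m)$ now denote the meromorphic continuation of $\sum_{m<m_k<\cdots<m_n}m_k^{-s_k}\cdots m_n^{-s_n}$, evaluated at $s_I+i\tau d_I$.

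\begin{lemma}\label{lem:tail}
For large $T$, $\tau\in[T,2T]$, $s_I\in K_I$ and $X=\lfloor T^{1+\rho}\rfloor$, we have
\[
V_k(X)\ll X^{n_k(1/2+\rho)-\Real S_k}.
\]
\end{lemma}

\begin{proof}
We follow the continuation method of \cite{AET}. Let $(w)_l=w(w+1)\cdots(w+l-1)$ and $(w)_{-1}=1/(w-1)$, and let $B_l$ be the Bernoulli numbers. For $L\ge1$ and bounded $\Real w\ge2-L$, the Euler--Maclaurin formula reads
\begin{equation}\label{eq:EM}
\zeta(w)-\sum_{m'\le m}m'^{-w}=\sum_{l<L}\frac{B_l}{l!}(w)_{l-1}m^{1-w-l}+O\big((1+|w|)^Lm^{1-\Real w-L}\big).
\end{equation}
Put $D_k=d_k+\cdots+d_n$, and let $q_k$ be the number of $j\ge k$ with $D_j=0$. Fix a large $L$. We claim that for $m\ge1$,
\begin{equation}\label{eq:expansion}
V_k(m)=\sum_{l<L}C_{k,l}\,m^{n_k-l-S_k-iD_k\tau}+O\big(T^Lm^{n_k-L-\Real S_k}\big),\qquad C_{k,l}\ll T^{l-n_k+q_k}.
\end{equation}
To prove this by downward induction, insert the expansion of $V_{k+1}$ into \eqref{eq:V} and apply \eqref{eq:EM}, with $L-l$ in place of $L$, to its $l$th term. The series of remainders converges absolutely, so this procedure gives the continuation. If $D_k\ne0$, then $|\Imag w|\asymp T$ and $(w)_{l'-1}\ll T^{l'-1}$. If $D_k=0$, then $|\Imag w|\asymp1$ by \eqref{eq:H2}, and $(w)_{l'-1}\ll1\le T^{l'}$. This proves \eqref{eq:expansion}.

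Since all $d_j$ are nonzero, $D_n\ne0$ and no two consecutive $D_j$ vanish. Hence $q_k\le n_k/2$. For $m=X$, each main term in \eqref{eq:expansion} is therefore $\ll T^{n_k/2}(X/T)^{n_k}X^{-\Real S_k}$. The remainder is smaller if $L$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:dense}, there is a regular $\chi^0$ with $|\zeta_I(\chi^0)-f_I|<\varepsilon/4$ on $K_I$ for all $I\in\W$. Let $y$ be a large power of two. Consider those $\chi\in\G$ that are sufficiently close to $\chi^0$ at the primes $p\le y$ and that follow the zero bias at every $P\ge y$. By \eqref{eq:product} and Lemma~\ref{lem:round}, they form a set of Haar measure $p_0>0$. The logarithms of their Euler products differ from those of $\chi^0$ by $O(y^{-\gamma/2}\ell(w))$ in $\Real w\ge\frac12+\gamma$. So if $y$ is large, \eqref{eq:small} and Lemmas \ref{lem:norm}(d) and \ref{lem:forms} give $|\zeta_I(\chi)-f_I|<\varepsilon/3$ for all these $\chi$.

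Let $\chi^{[m]}$ be the family of sequences obtained from $\chi$ by replacing all terms beyond the $m$th by zero. For regular $\chi$ we have $\|\chi-\chi^{[N-1]}\|_{1/2+c}\to0$ as $N\to\infty$. Hence, for all large $N$, the open set
\[
\mathcal O_N=\Big\{\chi\in\G:\ \max_{I\in\W}\sup_{K_I}|\zeta_I(\chi^{[N-1]})-f_I|<\varepsilon/2\Big\}
\]
has measure at least $p_0/2$. Put $\chi^\tau_\delta(m)=m^{-i\delta\tau}$. By the Kronecker--Weyl theorem,
\begin{equation}\label{eq:KW}
\liminf_{T\to\infty}\frac1T\meas\{\tau\in[T,2T]:\chi^\tau\in\mathcal O_N\}\ge\frac{p_0}2.
\end{equation}

Let $X=\lfloor T^{1+\rho}\rfloor$ and $a^\tau=(\chi^\tau)^{[X]}$. For $P\le X$, the mean value theorem for Dirichlet polynomials \cite{MV} gives, uniformly in $t$,
\[
\frac1T\int_T^{2T}|F_P(a^\tau_\delta,t)|^2\,d\tau\ll P\Big(1+\frac PT\Big)\ll P^{1+\rho}.
\]
Multiplying by $P^{-1-2\gamma}\omega(t)$, integrating over $t$ and summing over $P$, we see that $\|a^\tau\|^2_{1/2+\gamma}$ has bounded mean. So there is $B\ge1$, independent of $N$ and $T$, such that
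\begin{equation}\label{eq:good}
\|a^\tau\|_{1/2+\gamma}\le B
\end{equation}
outside a subset of $[T,2T]$ of measure at most $p_0T/4$. If \eqref{eq:good} holds and $X\ge N$, then Lemma~\ref{lem:forms} yields
\begin{equation}\label{eq:trunc}
\zeta_I(a^\tau)-\zeta_I\big((\chi^\tau)^{[N-1]}\big)\ll B^rN^{-\gamma}.
\end{equation}
Fix $N$ so large that \eqref{eq:KW} holds and this difference is less than $\varepsilon/4$.

Splitting the multiple sum at $X$ and continuing analytically, we obtain
\[
\zeta_n(s_I+i\tau d_I)=\zeta_I(a^\tau)+\sum_{k=1}^n\Pi_kV_k(X),\qquad \Pi_k=\sum_{m_1<\cdots<m_{k-1}\le X}\ \prod_{j<k}m_j^{-s_j-id_j\tau}.
\]
To estimate $\Pi_k$, keep $a^\tau_{d_j}$ in the places $j<k$. In each place $j\ge k$ put the sequence that equals $X^{1/2+\gamma}$ at $X+j$ and vanishes elsewhere. Its norm $\|\cdot\|_{1/2+\gamma}$ is $O(1)$. The resulting value of $\zeta_I$ is $\Pi_k\prod_{j\ge k}X^{1/2+\gamma}(X+j)^{-s_j}$, and it is $O(B^r)$ by Lemma~\ref{lem:forms}. Thus
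\[
\Pi_k\ll B^rX^{\Real S_k-n_k(1/2+\gamma)}.
\]
Lemma~\ref{lem:tail} now gives $\Pi_kV_k(X)\ll B^rX^{\rho-\gamma}$, which tends to zero.

Consequently, for large $T$, every $\tau\in[T,2T]$ that satisfies \eqref{eq:good} and $\chi^\tau\in\mathcal O_N$ provides the required approximation. By \eqref{eq:KW}, the lower limit in Theorem~\ref{thm:main} is at least $p_0/4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

Beyond the hyperplane $\sigma_1+\cdots+\sigma_r=r$, the function $\zeta_r$ is, up to a bounded term, a short sum of products of functions of fewer variables. Such sums cannot be dense.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $x_k=\sigma_k+\cdots+\sigma_r-(r-k+1)$ for $k\le r$, and $x_{r+1}=0$. Then $x_1>0$ on $K$. Replacing $K$ by a smaller polydisc, we may assume that on $K$ the numbers $x_1,\ldots,x_{r+1}$ are distinct and $x_1,\ldots,x_r\notin\Z$.

Fix $t\in\R^r$, and let $V_k(m)$ be the continued tails of $\zeta_r$ at $s+it$. The derivation of \eqref{eq:expansion} shows that they have no poles for $s\in K$, and that $V_k(m)\to0$ as $m\to\infty$ if $x_k>0$. They solve the triangular system
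\[
V_k(m-1)-V_k(m)=m^{-s_k-it_k}V_{k+1}(m)\qquad(1\le k\le r),
\]
with $V_{r+1}$ constant. For $1\le l\le r+1$, define a solution $U^{(l)}$ by $U^{(l)}_k=0$ for $k>l$, $U^{(l)}_l=1$, and, for $k<l$,
\[
U^{(l)}_k(m)=\begin{cases}\sum_{m'>m}m'^{-s_k-it_k}U^{(l)}_{k+1}(m')&\text{if }x_k>x_l,\\[1ex]
-\sum_{m'\le m}m'^{-s_k-it_k}U^{(l)}_{k+1}(m')&\text{if }x_k<x_l.\end{cases}
\]
Trivial estimation gives $U_k^{(l)}(m)\ll(m+1)^{x_l-x_k}$, uniformly in $t$. These solutions form a basis, so $V=\sum_lC_lU^{(l)}$. Here $C_{r+1}=1$ and $C_l$ depends only on $s_l,\ldots,s_r$, while $U^{(l)}$ depends only on $s_1,\ldots,s_{l-1}$.

We claim that $C_k=0$ whenever $x_k>0$. By downward induction,
\[
C_k=V_k(m)-\sum_{l>k,\ x_l\le0}C_lU^{(l)}_k(m),
\]
and the right side tends to zero as $m\to\infty$. In particular $C_1=0$, and
\begin{equation}\label{eq:lowrank}
\zeta_r(s+it)=\sum_{l=2}^rU_1^{(l)}(0)\,C_l+O(1),
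\end{equation}
uniformly for $s\in K$ and $t\in\R^r$.

Choose in $K$ a product grid with $q>2r$ points in each coordinate. On this grid, consider the sums over $2\le l\le r$ of a function of $s_1,\ldots,s_{l-1}$ times a function of $s_l,\ldots,s_r$. They form a cone in $\C^{q^r}$ that is the image of a polynomial map in at most $2rq^{r-1}<q^r$ variables. The closure of this cone is therefore a proper subset, and there are vectors at an arbitrarily large distance from it. Let $f$ be a polynomial that interpolates such a vector on the grid. If the distance is large enough, \eqref{eq:lowrank} shows that $f$ has the required property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AET} S. Akiyama, S. Egami and Y. Tanigawa, \emph{Analytic continuation of multiple zeta-functions and their values at non-positive integers}, Acta Arith. \textbf{98} (2001), 107--116.

\bibitem{Andersson} J. Andersson, \emph{Voronin universality in several complex variables}, arXiv:1809.03444.

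\bibitem{Bagchi} B. Bagchi, \emph{The statistical behaviour and universality properties of the Riemann zeta-function and other allied Dirichlet series}, Ph.D. thesis, Indian Statistical Institute, Calcutta, 1981.

\bibitem{BR} I. Bochkov and R. Romanov, \emph{On zeroes and poles of Helson zeta functions}, J. Funct. Anal. \textbf{282} (2022).

\bibitem{Endo} K. Endo, \emph{Value-distribution of Euler--Zagier type multiple zeta-functions with identical arguments on the critical line}, arXiv:2610.32242.

\bibitem{Helson} H. Helson, \emph{Compact groups and Dirichlet series}, Ark. Mat. \textbf{8} (1969), 139--143.

\bibitem{Hoffman} M. E. Hoffman, \emph{Quasi-shuffle products}, J. Algebraic Combin. \textbf{11} (2000), 49--68.

\bibitem{IMN} S. Ikeda, K. Matsuoka and Y. Nagata, \emph{On certain mean values of the double zeta-function}, Nagoya Math. J. \textbf{217} (2015); arXiv:1303.6505.

\bibitem{Ji} X. Ji, \emph{Proof of the quasi Riemann hypothesis using $\Q[i]$}, arXiv:2611.16665.

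\bibitem{Liu} B. Liu, \emph{Improved zero-free half-planes for the quasi-Riemann hypothesis}, arXiv:2610.12234.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{NakamuraShifts} T. Nakamura, \emph{The joint universality and the generalized strong recurrence for Dirichlet $L$-functions}, Acta Arith. \textbf{138} (2009), 357--362.

\bibitem{NakamuraMultiple} T. Nakamura, \emph{Zeros and the universality for the Euler--Zagier--Hurwitz type of multiple zeta-functions}, Bull. Lond. Math. Soc. \textbf{41} (2009), 691--700.

\bibitem{NP} T. Nakamura and {\L}. Pa\'nkowski, \emph{On complex zeros off the critical line for non-monomial polynomial of zeta-functions}, Math. Z. \textbf{284} (2016), 23--39.

\bibitem{OpenAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Real s>7/8$}, preprint, 30 September 2026, \texttt{github.com/openai/math}.

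\bibitem{Pankowski} {\L}. Pa\'nkowski, \emph{Joint universality of the Riemann zeta-function with arbitrary real shift parameters}, arXiv:2610.41600.

\bibitem{Seip} K. Seip, \emph{Universality and distribution of zeros and poles of some zeta functions}, J. Anal. Math. \textbf{141} (2020), 331--381.

\bibitem{Voronin} S. M. Voronin, \emph{Theorem on the ``universality'' of the Riemann zeta-function}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{39} (1975), 475--486.

\bibitem{Zhao} J. Zhao, \emph{Analytic continuation of multiple zeta functions}, Proc. Amer. Math. Soc. \textbf{128} (2000), 1275--1283.

\end{thebibliography}

\end{document}
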